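\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Alg}{\text{-}\mathsf{Alg}}
\newcommand{\uDer}{\underline{\mathrm{Der}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\cosk}{cosk}

\begin{document}

\title[Transitivity and obstruction classes]{Transitivity and obstruction
classes for sheaves of commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Wise's transitivity and base change theorems for the
site of commutative algebras in a topos, and of his comparison of obstruction
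classes with those of Illusie. The first two come from a K\"unneth formula for
one injective resolution, and the last from explicit formulas for cochains.
\end{abstract}

\maketitle

\section{Introduction}

Building on work of Quillen~\cite{Q} and Gaitsgory~\cite{Ga}, Wise~\cite{W1}
put a topology on the commutative algebras in a topos in which the solutions of
deformation problems form torsors and gerbes under a sheaf of derivations.
In~\cite{W2} he proved that the cohomology of this sheaf has a transitivity
triangle, and he used the triangle to show that the classes of his torsors and
gerbes are Illusie's obstructions~\cite{I}. We give simpler proofs of both
results, in the same generality.

Wise constructs the triangle of $A\to B\to C$ on an auxiliary site of
commutative squares. Its cohomology must then be compared with that of each of
the three original sites, and a further argument identifies the arrows.
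Section~\ref{sec:trans} needs none of these steps. If $I$ is an injective
resolution of the sheaf of $A$-derivations, then
\[
  D\longmapsto \Fib\bigl(I(D)\to I(B)\bigr)
\]
turns out to be an injective resolution of the sheaf of $B$-derivations, and
the transitivity triangle is the triangle of this mapping fiber. The proof uses
no simplicial objects, spectral sequences or cotangent complexes.

In Section~\ref{sec:obs} we compare the obstruction classes by mapping the
torsor and the gerbe directly into Illusie's cochains. This is independent of
the transitivity theorem on the site. Section~\ref{sec:bc} obtains the remaining
theorem of~\cite{W2}, on base change, from the lemma that gives transitivity.

Deducing transitivity from a coproduct formula by way of a mapping cone is an
old idea for ordinary algebras: see Barr and Beck~\cite[Sections~7--8]{BB}, and
compare Andr\'e~\cite{An}. The left exactness of adjoining variables, which
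makes the idea work in a topos, is already used in \cite[Section~3.3]{W2}. The
passage from cocycles to gerbes is standard (\cite{Gi},
\cite[XVIII.1.4]{SGA4}). Herr~\cite{H} describes the transitivity sequence
through degree two by means of $2$-extensions and butterflies. One can also
import the whole triangle from~\cite{I}, once the cohomology of the site is
known to be represented by the cotangent complex. The proof of that fact
in~\cite{W1} needed a repair, supplied by Herr and Wise in the appendix
to~\cite{H}. No argument below depends on it, or on any result of~\cite{W2}.

\section{Notation and review of \cite{W1}}

Rings are commutative unital rings in a topos $E$. For a homomorphism $A\to C$,
an object of $A\Alg/C$ is a pair $(U,D)$, with $U\in E$ and $D$ an
$A_U$-algebra over $C_U$. A morphism $(U',D')\to(U,D)$ consists of a map
$U'\to U$ and a homomorphism $D'\to D_{U'}$ of algebras over $C_{U'}$. A family
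$(U_i,D_i)\to(U,D)$ covers if, for every $V\to U$, each finite subset of
$\Gamma(V,D)$ lifts, locally in $V$, to a single $D_i$ along some $U$-map
$V\to U_i$. The projection $\pi=\pi^{C/A}$ from this site to $E$ is given by
$\pi^*U=(U,C_U)$. We often omit restrictions to $U$ from the notation.

For a presheaf $F$ and an object $(U,D)$, write $F(D)$ for the sheaf on $E/U$
associated to $V\mapsto F(V,D_V)$. Thus $\pi_*F=F(C)$ if $F$ is a sheaf.

Call $(U,D)$ \emph{polynomial} if $D=A_U[x_1,\dots,x_n]$ for some $n\geq0$.
Polynomial objects cover every object. By lifting the variables, we see that
every cover of a polynomial object $(U,D)$ is refined by one of the form
$(U_i,D_{U_i})$, with the $U_i$ covering $U$. This gives the following
criterion.
\begin{itemize}
\item[(P)] A map $F\to G$ of complexes of presheaves becomes a
quasi-isomorphism after sheafification if and only if $F(D)\to G(D)$ is a
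quasi-isomorphism for all polynomial $(U,D)$.
\end{itemize}
Indeed, both conditions say that a cocycle of the cone over a polynomial object
is a coboundary locally in $U$.

A $C$-module $J$ defines the sheaf $\uDer_A(C,J)$ on $A\Alg/C$, with sections
$\Der_{A_U}(D,J_U)$ over $(U,D)$. It is a $\pi^*C$-module, and \emph{injective}
will refer to $\pi^*C$-modules. For an $A$-algebra $B$ over $C$, the site
$A\Alg/B$ is the localization of $A\Alg/C$ at $B$, and $\uDer_A(C,J)$ restricts
to $\uDer_A(B,J)$. Localization preserves injectives, so an injective
resolution $I$ of $\uDer_A(C,J)$ satisfies
\begin{equation}\label{eq:value}
  I(B)=R\pi^{B/A}_*\uDer_A(B,J).
\end{equation}

The \emph{fiber} of a map of complexes $f:X\to Y$ is the complex
\[
  \Fib(f)^p=X^p\oplus Y^{p-1},\qquad d(x,y)=(dx,\,fx-dy).
\]
It lies in an exact triangle $\Fib(f)\to X\to Y\to\Fib(f)[1]$ whose last arrow
is $y\mapsto(0,-y)$. For surjective $f$, the inclusion $\ker f\to\Fib(f)$
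identifies this with the usual triangle of a short exact sequence.

\section{The transitivity sequence}\label{sec:trans}

\begin{theorem}[{\cite[Theorem~1]{W2}}]\label{thm:trans}
For any homomorphisms $A\to B\to C$ of rings in $E$ and any $C$-module $J$, the
natural maps
\[
  R\pi^{C/B}_*\uDer_B(C,J)\to R\pi^{C/A}_*\uDer_A(C,J)\to
  R\pi^{B/A}_*\uDer_A(B,J)
\]
belong to an exact triangle in the derived category of $C$-modules.
\end{theorem}

Fix an injective resolution $I$ of $\uDer_A(C,J)$ on $A\Alg/C$.

\subsection{A K\"unneth formula}

\begin{lemma}\label{lem:inj}
Let $F$ be an injective sheaf on $A\Alg/C$, and let $T$ be an $A$-algebra over
$C$. The following are injective sheaves:
\begin{enumerate}
\item $(U,D)\mapsto F(U,D)$, on $B\Alg/C$;
\item $(U,D)\mapsto F(U,T)$, on $A\Alg/C$;
\item $(U,D)\mapsto F(U,D\otimes_AT)$, on $A\Alg/C$, if $T$ is flat over $A$.
\end{enumerate}
\end{lemma}

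\begin{proof}
The functors sending $D$ to $D$, to $T$ and to $D\otimes_AT$ preserve fiber
products, the last by flatness. They also preserve covers. For the last, this
is because finitely many sections of $D\otimes_AT$ locally involve only
finitely many sections of $D$. Regard them as functors to $A\Alg/C$, $A\Alg/T$
and $A\Alg/(C\otimes_AT)$, so that they preserve final objects as well. Each
then defines a morphism of topoi \cite[IV.4.9]{SGA4}. This morphism commutes
with the projections to $E$, so its inverse image is exact on $\pi^*C$-modules,
and its direct image preserves injectives. The three sheaves are the direct
images of the corresponding localizations of $F$.
\end{proof}

\begin{lemma}\label{lem:kunneth}
If $(U,D)$ and $(U,T)$ are objects of $A\Alg/C$ with $T$ flat over $A_U$, then
restriction gives a quasi-isomorphism
\[
  \kappa: I(D\otimes_AT)\longrightarrow I(D)\oplus I(T).
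\]
\end{lemma}

\begin{proof}
If $D$ and $T$ are polynomial, so is $D\otimes_AT$. By (P), the assertion is
then that a derivation of a tensor product is a pair of derivations of the
factors.

Now fix a flat $T$, replace $E$ by $E/U$, and let $D$ vary. By
Lemma~\ref{lem:inj}, $\kappa$ is a map between bounded below complexes of
injective sheaves. If it is a quasi-isomorphism at every polynomial $D$, then
by (P) it is a quasi-isomorphism of such complexes. It is therefore a homotopy
equivalence, and hence a quasi-isomorphism at every $D$.

Applied to polynomial $T$, this shows that $\kappa$ is a quasi-isomorphism
whenever one of the two factors is polynomial. By symmetry, it can now be
applied to any flat $T$.
\end{proof}

\subsection{The relative resolution}

Define a complex of sheaves on $B\Alg/C$ by
\[
  K(U,D)=\Fib\bigl(I(U,D)\to I(U,B)\bigr),
\]
using restriction along the structure map $B_U\to D$.

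\begin{proposition}\label{prop:K}
The complex $K$ is an injective resolution of $\uDer_B(C,J)$.
\end{proposition}

\begin{proof}
Its terms are injective by the first two parts of Lemma~\ref{lem:inj}. A
cocycle of degree zero is an $A$-derivation $D\to J$ that vanishes on $B$, that
is, a $B$-derivation. By (P), exactness in positive degrees can be checked at
$D=B\otimes_AT$ with $T=A_U[x_1,\dots,x_n]$. There Lemma~\ref{lem:kunneth}
gives
\[
  K(D)\simeq\Fib\bigl(I(B)\oplus I(T)\to I(B)\bigr)\simeq I(T),
\]
which is exact in positive degrees by (P).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By Proposition~\ref{prop:K} and \eqref{eq:value}, the triangle
\begin{equation}\label{eq:triangle}
  K(C)\to I(C)\to I(B)\to K(C)[1]
\end{equation}
has the required terms. Its first arrow comes from a map of complexes of
sheaves extending the inclusion of $B$-derivations in $A$-derivations, and its
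second arrow is restriction. These are the natural maps.
\end{proof}

\subsection{Comparison with the cotangent complex}\label{sec:cot}

Call a complex of presheaves $M$ in nonnegative degrees a \emph{model} of a
sheaf $F$ if $H^0(M)=F$ and the other cohomology presheaves sheafify to zero. A
\emph{map of models} is a chain map inducing the identity on $F$. The
sheafification of a model is a resolution of $F$. Hence there is a map of
models $\theta$ from $M$ to any given injective resolution of $F$, and it is
unique up to homotopy. In particular, \emph{the maps $\theta$ commute up to
homotopy with all maps of models}.

Choose an injective resolution $J^\bullet$ of the $C$-module $J$. For a
simplicial $A$-algebra $R$ over $C$, put
\[
  \Der_A(R,J^\bullet)=\uHom^\bullet_C(\Omega_{R/A}\otimes_RC,\,J^\bullet),
\]
and let $I(R)$ be the total complex of the $I(R_n)$, formed with the same
signs. Let $P_A(D)$ be the standard free simplicial resolution of $D$, so that
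$\bL_{D/A}=\Omega_{P_A(D)/A}\otimes_{P_A(D)}D$. This complex has flat terms and
$H_0(\bL_{D/A})=\Omega_{D/A}$, and it has no other homology if $D$ is
polynomial \cite[II.1.2]{I}. By (P),
\[
  M_A(D)=\Der_A(P_A(D),J^\bullet)=R\uHom_D(\bL_{D/A},J)
\]
is therefore a model of $\uDer_A(C,J)$, and we obtain $\theta:M_A\to I$.

This is the identification used by Wise. To see it, recall that for an
augmented simplicial algebra $R\to D$, with coskeleta taken over $D$, the
Dold--Kan correspondence gives
\begin{equation}\label{eq:cosk}
  \operatorname{coker}\bigl(R_q\to(\cosk_{q-1}R)_q\bigr)
  =\widetilde H_{q-1}(R),
\end{equation}
where $\widetilde H$ is the homology of the augmented complex of abelian
sheaves. Surjections of algebras are covers. So a resolution $R\to D$ is a
hypercover, and $I(D)\to I(R)$ is a quasi-isomorphism, even on sections over
each $U$ \cite[V.7]{SGA4}. The identification in \cite[Section~9]{W1} is
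\begin{equation}\label{eq:zigzag}
  M_A(D)\longrightarrow I(P_A(D))\overset{\sim}{\longleftarrow} I(D),
\end{equation}
where the first arrow comes from a map of resolutions
$\uDer_A(C,J^\bullet)\to I$. As $D$ varies, both arrows are maps of models, so
\eqref{eq:zigzag} is $\theta$. We shall not need to know that $\theta$ is a
quasi-isomorphism at every $D$.

Illusie's triangle is defined as follows \cite[II.2.1]{I}. Put $P=P_A(B)$, and
for a $B$-algebra $D$ put $Q(D)_n=P_{P_n}(D)_n$. Then $Q(D)$ is a resolution of
$D$ that is termwise free over $P$, and there are natural maps
$P_A(D)\to Q(D)\to P_B(D)$. Applying $\uHom(-,J^\bullet)$ to the short exact
sequence of differentials of $A\to P\to Q(D)$, tensored with $C$, gives
\begin{equation}\label{eq:illusie}
  0\to N(D)\to M'(D)\to M_A(B)\to0,
\end{equation}
where $N(D)=\Der_P(Q(D),J^\bullet)$ and $M'(D)=\Der_A(Q(D),J^\bullet)$. As the
$J^q$ are injective, this is exact on sections over each $U$. The natural maps
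induce quasi-isomorphisms $M_B(D)\to N(D)$ and $M'(D)\to M_A(D)$. Through them,
\eqref{eq:illusie} at $D=C$ is $R\uHom(-,J)$ of Illusie's triangle. In
particular $N$ is a model of $\uDer_B(C,J)$, and it may replace $M_B$ in
computing $\theta$.

\begin{proposition}
The maps $\theta$ form a morphism of triangles from $R\uHom(-,J)$ of Illusie's
transitivity triangle to \eqref{eq:triangle}.
\end{proposition}

\begin{proof}
The following diagram commutes and is natural in the $B$-algebra $D$:
\[
\begin{CD}
  M'(D) @>>> I(Q(D)) @<{\sim}<< I(D)\\
  @VVV @VVV @VVV\\
  M_A(B) @>>> I(P) @<{\sim}<< I(B).
\end{CD}
\]
At $D=C$ it gives a morphism between the fiber triangles of the outer columns.
The bottom row is \eqref{eq:zigzag}, and the top row becomes \eqref{eq:zigzag}
on restriction along $P_A(C)\to Q(C)$. If $K'$ is the fiber of the middle
column, then $N\to K'\leftarrow K$ are maps of models. So the map on fibers is
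$\theta$ too.
\end{proof}

\section{Obstruction classes}\label{sec:obs}

Keep $A\to B\to C$ and $J$, and let $B'$ be a square-zero $A$-algebra extension
of $B$ by $J$. Illusie attaches to it a class $e(B')\in\Ext^1(\bL_{B/A},J)$.
Let $\partial e(B')\in\Ext^2(\bL_{C/B},J)$ be its image under the connecting
homomorphism of \eqref{eq:illusie}.

Wise attaches to it a torsor and a gerbe \cite[Sections~6 and~8]{W1}. The
$\uDer_A(B,J)$-torsor $\cT$ on $A\Alg/B$ consists of the lifts $D\to B'$ of
$D\to B$. The gerbe $\cG$ on $B\Alg/C$ consists of the extensions $D'$ of $D$
by $J$ equipped with a homomorphism $B'\to D'$ that lifts $B\to D$ and is the
identity on $J$. It is banded by $\uDer_B(C,J)$, a derivation $\delta$ acting
as $1+\delta$.

\begin{theorem}[{\cite[Section~4]{W2}}]\label{thm:obs}
We have $\theta(e(B'))=[\cT]$ and $\theta(\partial e(B'))=[\cG]$.
\end{theorem}

This contains all three comparisons made in~\cite{W2}. The first equality
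compares the classes of an extension. It also compares the obstructions to
lifting a homomorphism $B\to C$ to an extension $C'$ of $C$, which are the
classes of $B'=B\times_CC'$. For deformations of an algebra, one is given a
surjection $A\to B$ with kernel $\mathfrak a$ and an $A$-linear map
$\varphi:\mathfrak a\to J$, and seeks an $A$-algebra extension of $C$ by $J$
inducing $\varphi$. Let $B'$ be the pushout of $A$ along $\varphi$. Then $\cG$
is the gerbe of solutions, and $\partial e(B')$ is by definition Illusie's
obstruction \cite[III.2.1.2]{I}.

\subsection{Cocycles and signs}

Let $X$ be an injective resolution of a sheaf $F$. The class of a global
$1$-cocycle $z$ corresponds to the $F$-torsor
\[
  \cT(z)=\{t\in X^0: dt=-z\}.
\]
The class of a global $2$-cocycle $c$ corresponds to the gerbe $\cG(c)$
associated to the following prestack. Its objects are the $k\in X^1$ with
$dk=-c$, and its arrows $k_1\to k_2$ are the $a\in X^0$ with $da=k_1-k_2$,
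composed by addition. These are the usual correspondences
\cite[III.3.5, IV.3.4]{Gi}. Their signs are fixed so that, as in~\cite{W2}, a
connecting homomorphism sends a section to its torsor of lifts and a torsor to
its gerbe of lifts. Indeed, if $\tilde z$ is a cochain lifting a cocycle $z$ in
a short exact sequence of resolutions, then the cocycles lifting $z$ are the
$\tilde z+k$ with $k$ in the subcomplex and $dk=-d\tilde z$.

Next we recall $e(B')$. Let $D$ be an $A$-algebra over $C$, let $D'$ be an
extension of $D$ by $J$, and let $R\to D$ be a resolution by free $A$-algebras.
With $R'=R\times_DD'$, the sequence
\begin{equation}\label{eq:conormal}
  0\to J\to\Omega_{R'/A}\otimes_{R'}D\to\Omega_{R/A}\otimes_RD\to0
\end{equation}
is exact \cite[III.1.1.7, III.1.2]{I}. Its last term is flat, so it remains
exact after tensoring with $C$. By injectivity of $J^0$, there is then an
$A$-derivation $h:R'_0\to J^0$ that restricts to the inclusion of $J$. Call
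such an $h$ a \emph{retraction}. It is a $0$-cochain of $\Der_A(R',J^\bullet)$.
Both components of $dh$, namely $R'_0\to J^1$ and $R'_1\to J^0$, vanish on $J$,
so $dh$ descends to a $1$-cocycle of $\Der_A(R,J^\bullet)$.

The class $e(B')$ is the connecting morphism of \eqref{eq:conormal} for $D'=B'$
and $R=P$. We give connecting morphisms the sign for which they induce the
usual boundary maps on cohomology, and then
\[
  e(B')=[-dh].
\]
Other sign conventions would change Theorem~\ref{thm:obs} only by universal
signs. From now on, fix a retraction $h$ on $P'=P\times_BB'$ and put $z=-dh$.

\subsection{Extensions and homomorphisms}

A section $s:D\to B'$ of $\cT$, together with $P_A(D)\to P$, gives a simplicial
homomorphism $\hat s:P_A(D)\to P'$. Put
\[
  t(s)=h\circ\hat s_0,
\]
a $0$-cochain of $M_A(D)$. Then $dt(s)=\hat s^*dh=-z|_D$, and
$t(s+\delta)=t(s)+\delta$ for every derivation $\delta:D\to J$. Thus
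$s\mapsto\theta t(s)$ is a map of torsors $\cT\to\cT(\theta z)$, hence an
isomorphism. This proves the first equality of Theorem~\ref{thm:obs}.

\subsection{Deformations of algebras}

Using \eqref{eq:illusie}, lift $z$ to a global $1$-cochain $\tilde z$ of
$M'(C)$. Then $c=d\tilde z$ is a cocycle of $N(C)$ representing
$\partial e(B')$.

Let $D'$ be an object of $\cG$ over $(U,D)$, and put $Q'=Q(D)\times_DD'$. The
homomorphism $B'\to D'$ induces $P'\to Q'$. There is a retraction $h'$ on $Q'$
that restricts to $h$: take any retraction, observe that its difference from
$h$ on $P'_0$ descends to $P_0$, and correct it using the surjectivity in
\eqref{eq:illusie}. Hence the pairs $(D',h')$, with arrows the arrows of the
underlying objects $D'$, form a fibered category equivalent to $\cG$. For an
object $(D',h')$ and an arrow $g:(D'_1,h'_1)\to(D'_2,h'_2)$ over $(U,D)$, put
\[
  k(D',h')=-dh'-\tilde z|_D,\qquad a(g)=g^*h'_2-h'_1.
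\]
The cochain $k$ restricts to $z-z=0$ on $P$, and $a(g)$ vanishes on $P'_0$,
which contains $J$. So both are cochains of $N(D)$. They are compatible with
restriction in $(U,D)$, and the definitions give
\[
  dk=-c|_D,\qquad da(g)=k_1-k_2,\qquad a(g'g)=a(g')+a(g).
\]
Also $a(1+\delta)=\delta$ for an automorphism $1+\delta$ of $(D',h')$, because
$h'$ is the inclusion on $J$. Applying $\theta$ to $k$ and $a$, we obtain a
morphism of gerbes $\cG\to\cG(\theta c)$ that is the identity on bands. Any
such morphism is an equivalence. This proves the second equality. \qed

\section{Base change}\label{sec:bc}

Let $B$ and $\bar A$ be $A$-algebras. Write $\bar D=D\otimes_A\bar A$ for any
$A$-algebra $D$, and let $J$ be a $\bar B$-module.

\begin{theorem}[{\cite[Theorem~2]{W2}}]
Suppose that $\Tor^A_q(\bar A,B)=0$ for $0<q\leq n$. Then for all $p\leq n$ the
natural map gives an isomorphism
\[
  R^p\pi^{\bar B/\bar A}_*\uDer_{\bar A}(\bar B,J)
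  \overset{\sim}{\longrightarrow} R^p\pi^{B/A}_*\uDer_A(B,J).
\]
\end{theorem}

\begin{proof}
Form $I$ and $K$ for the sequence $A\to\bar A\to\bar B$. For $D$ in $A\Alg/B$,
let $\beta_D$ be the composite $K(\bar D)\to I(\bar D)\to I(D)$. It is natural
in $D$ and induces $\Der_{\bar A}(\bar D,J)=\Der_A(D,J)$ in degree zero, so
$\beta_B$ is the map in question. By Lemma~\ref{lem:kunneth}, $\beta_D$ is a
quasi-isomorphism when $D$ is flat. The terms of $P=P_A(B)$ are flat, so the
right and bottom arrows of
\[
\begin{CD}
  K(\bar B) @>>> K(\bar P)\\
  @V{\beta_B}VV @VV{\beta_P}V\\
  I(B) @>>> I(P)
\end{CD}
\]
are quasi-isomorphisms. The homology of $\bar P$ is $\Tor^A_*(\bar A,B)$. By
the hypothesis and \eqref{eq:cosk}, $Y=\cosk_{n+1}\bar P$, formed over
$\bar B$, is a hypercover of $\bar B$. Thus $K(\bar B)\to K(Y)$ is a
quasi-isomorphism. Finally $K(Y)\to K(\bar P)$ is an isomorphism on terms of
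degree at most $n+1$, and so on cohomology in degrees at most $n$.
\end{proof}

\end{document}
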